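\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\Diamond$\medskip}

\title{A Proof of the Fractional and Asymptotic Versions\\ of Yuster's Conjecture on Transitive Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuster conjectured in 2004 that every tournament on $n$ vertices contains $\lceil n(n-3)/6\rceil$ arc-disjoint transitive triples. In particular, almost all arcs of any tournament should split into transitive triples. To our knowledge, the best previous bound was $(\frac{41}{300}-o(1))n^2$, due to Kabiya and Yuster.

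{\bf In Part I, we prove the fractional version of the conjecture exactly, for every $n$.}

{\bf In Part II, we prove a fractional stability theorem}: unless the tournament is close to a balanced blow-up of a cyclic triangle, a fractional packing can leave uncovered a total weight of only $o(n)$.

{\bf In Part III, we prove the conjecture asymptotically}: every tournament contains $\frac{n^2}{6}-O(n^{7/4}\log^4 n)$ arc-disjoint transitive triples.

All three results hold for every $3$-graph in which any four vertices span at least two edges. They also determine asymptotically the least possible packing number of an oriented graph with a given number of arcs.
\end{abstract}

\part*{Prelude}

\section{Introduction}

\subsection{Yuster's Conjecture}

By a theorem of Kirkman~\cite{Kirkman}, the edges of $K_n$ can be partitioned into triangles whenever $n\equiv 1,3\pmod 6$. Extremal design theory asks how much of this conclusion survives when some triangles may not be used.

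One way to rule out triangles is to delete edges. Nash-Williams~\cite{NW} conjectured that minimum degree $3n/4$, together with the divisibility conditions, suffices for a triangle decomposition of a large graph. Delcourt and Postle~\cite{DP} recently proved this. Their proof starts from the fractional problem, which they solve by studying the dual edge-weightings.

Another way is to keep every edge, orient it, and rule out the cyclic triangles. The remaining triangles are the \emph{transitive triples} of the resulting tournament. No degree condition is imposed here, and an arc may even lie in no transitive triple. Let $\nu(T)$ be the largest number of arc-disjoint transitive triples in a tournament $T$, and put
\[
t(n):=\left\lceil \frac{n(n-3)}{6}\right\rceil=\binom n2-\left\lfloor\frac{n^2}{3}\right\rfloor .
\]

\begin{conj}[Yuster~\cite{Yuster}]\label{conj:Y}
Every tournament $T$ on $n$ vertices satisfies $\nu(T)\ge t(n)$.
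\end{conj}

The bound would be optimal. Split the vertices as evenly as possible into $V_1,V_2,V_3$, orient the arcs between the parts as $V_1\to V_2\to V_3\to V_1$, and orient the other arcs arbitrarily. We call such a tournament a \emph{balanced cyclic blow-up}. Each of its transitive triples uses an arc inside a part, and there are exactly $t(n)$ such arcs. This is a space barrier of the same kind as the one that makes $3/4$ optimal in Nash-Williams' Conjecture.

Yuster~\cite{Yuster} proved that $\nu(T)\ge(0.13-o(1))n^2$. Kabiya and Yuster~\cite{KY} raised the constant to $\frac{41}{300}$, using computer calculations for small tournaments. The latter bound covers $82\%$ of the arcs, and it is the best earlier bound known to us.

\subsection{Main Results}

We use only one property of tournaments, so we state our results for $3$-graphs. Given a $3$-graph $H$, call a triple of its vertices \emph{allowed} if it is an edge of $H$, and \emph{forbidden} otherwise.

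\begin{definition}
A $3$-graph is \emph{half-full} if every four vertices span at least two allowed triples.
\end{definition}

Any two triples of a $4$-set share a pair. Hence $H$ is half-full if and only if, for all distinct $x,y,z,u$,
\begin{equation}\label{eq:half}
\text{if $xyz$ and $xyu$ are forbidden, then $xzu$ and $yzu$ are allowed.}
\end{equation}
The transitive triples of a tournament form a half-full $3$-graph. Indeed, suppose that $x\to y$ and that $xyz$ and $xyu$ are cyclic. Then $z$ and $u$ are both in-neighbors of $x$ and both out-neighbors of $y$, so $xzu$ and $yzu$ are transitive. The complements of half-full $3$-graphs are the $K_4^-$-free $3$-graphs familiar from Tur\'an theory; see Frankl and F\"uredi~\cite{FF}.

A \emph{packing} of $H$ is a set of allowed triples in which every pair of vertices appears at most once. Let $\nu(H)$ be the largest size of a packing. A \emph{fractional packing} is a nonnegative weighting $\psi$ of the allowed triples such that every pair $e$ has \emph{load} $\partial\psi(e):=\sum_{K\supseteq e}\psi(K)\le 1$. Its \emph{value} $|\psi|$ is its total weight, and $\nu^*(H)$ denotes the largest possible value.

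The main theorem of Part I is the fractional version of Conjecture~\ref{conj:Y}, with no error term.

\begin{thm}\label{thm:frac}
Every half-full $3$-graph $H$ on $n\ge3$ vertices has a fractional packing $\psi$ of value $t(n)$ such that $\sum_{u\ne v}(1-\partial\psi(uv))\le2$ for every vertex $v$.
\end{thm}

In Part II we show that balanced cyclic blow-ups are essentially the only examples that come near this bound. Given a partition of the vertices into three parts, a triple is \emph{transversal} if it meets all three parts.

\begin{thm}\label{thm:equality}
Let $H$ be a half-full $3$-graph on $n\geq 3$ vertices, where $3\mid n$. Then $\nu^*(H)=t(n)$ if and only if $V(H)$ has a partition into three equal parts in which every transversal triple is forbidden.
\end{thm}

For a tournament, this condition says exactly that it is a balanced cyclic blow-up. To see this, note that replacing one vertex of a cyclic transversal triple preserves the direction of the cycle.

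\begin{thm}\label{thm:stability}
For every $\sigma\in(0,1)$, the following holds for all sufficiently large $n$. If $H$ is a half-full $3$-graph on $n$ vertices with $3\nu^*(H)\le\binom n2-\sigma n$, then $V(H)$ has a partition into three parts with at least $(\frac1{27}-\sigma)n^3$ forbidden transversal triples.
\end{thm}

The main theorem of Part III is the asymptotic version of Conjecture~\ref{conj:Y}.

\begin{thm}\label{thm:main}
Every half-full $3$-graph $H$ on $n$ vertices satisfies $\nu(H)\ge \frac{n^2}{6}-O(n^{7/4}\log^4n)$. In particular, all but $O(n^{7/4}\log^4 n)$ arcs of any tournament can be partitioned into transitive triples.
\end{thm}

These results are narrower than the theorem of Delcourt and Postle, and they leave two things undone. We do not prove the exact integral statement of Conjecture~\ref{conj:Y}. Nor do we determine the decomposition threshold of $K_q$ for $q\ge4$, which is the main problem left open by~\cite{DP} and~\cite{DHLP}.

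\subsection{Outline of Paper}

Section~\ref{s:ideas} describes the method and its relation to earlier work, and Section~\ref{s:app} contains applications. Part~I proves Theorem~\ref{thm:frac}, Part~II proves Theorems~\ref{thm:equality} and~\ref{thm:stability}, and Part~III proves Theorem~\ref{thm:main}.

\section{On the Key Proof Ideas and their Novelty}\label{s:ideas}

\subsection{Part I: Peeling in the Dual}

An obstruction to a fractional decomposition is a weighting of the pairs that is nonnegative on every allowed triple but has negative total. This use of Farkas' Lemma goes back to Garaschuk~\cite{Garaschuk}, and it is the starting point of~\cite{DP}. Fractional relaxations were applied to Conjecture~\ref{conj:Y} in~\cite{KY}, and to the related problem of monochromatic triangle packings by Keevash and Sudakov~\cite{KS} and by Gruslys and Letzter~\cite{GL}.

Delcourt and Postle bound the total weight by discharging. We instead use the fact that our hypothesis survives the deletion of vertices. We find three vertices that together send nonnegative weight to every other vertex, delete them, and repeat. Only the pairs inside the deleted sets can then make the total negative.

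The new point is the choice of the three vertices. We take a lightest pair, and then the vertex that sends the least weight to this pair. The induction resembles Tur\'an's original proof of his theorem. Fixing an extremal object in the dual before estimating anything is also a feature of recent work of He and Cheng~\cite{HC}, who use a lightest perfect matching.

\subsection{Part II: Fractional Stability}

The inequality behind the peeling holds at each remaining vertex separately. If the total weight is negative, then this inequality is almost always nearly tight. By comparing six nearly tight steps, we find a deleted triple whose three pairs all have nearly minimum weight. The weights from this one triple then determine the three parts.

\subsection{Part III: Rounding}

Haxell and R\"odl~\cite{HR} showed how to round fractional packings of graphs with an error of $o(n^2)$, and Nutov and Yuster~\cite{NY} did the same for digraphs. We need a version for $3$-graphs, and we want a power saving. So we average over small subsets, as in~\cite{KS,KY}, and apply a coloring theorem of Molloy and Reed~\cite{MR}. This part uses only standard ideas.

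\section{Further Applications}\label{s:app}

\subsection{Maximum Packings in Oriented Graphs}

Delcourt and Postle~\cite{DP} deduce from their fractional theorem the optimal bound for triangle packings in graphs of minimum degree $cn$, where $\frac12\le c\le\frac34$. Our results give the counterpart for oriented graphs, and here the number of arcs alone is enough. For an oriented graph $D$, define $\nu(D)$ and $\nu^*(D)$ using its transitive triples.

\begin{cor}\label{cor:oriented}
If $D$ is an oriented graph with $n\ge3$ vertices and $\lfloor n^2/3\rfloor+k$ arcs, then
\[
\nu^*(D)\ge k\qquad\text{and}\qquad \nu(D)\ge k-O(n^{7/4}\log^4n).
\]
For every $0\le k\le t(n)$, some such $D$ has $\nu^*(D)=k$.
\end{cor}

\begin{proof}
Add $t(n)-k$ arcs to obtain a tournament, and apply Theorem~\ref{thm:frac} or Theorem~\ref{thm:main}. Discarding the triples that use an added arc loses weight at most $t(n)-k$. For the last statement, take a balanced cyclic blow-up and keep only $k$ of the arcs inside its parts. Every transitive triple uses one of these $k$ arcs.
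\end{proof}

In particular, for $\frac23\le c\le1$, minimum total degree $cn$ forces $(\frac c2-\frac13-o(1))n^2$ arc-disjoint transitive triples. This is optimal, as one sees by making the arcs that are kept inside the parts form an almost regular graph.

\subsection{Approximate Steiner Triple Systems from a Local Condition}

Theorem~\ref{thm:main} says that a condition on four vertices at a time forces an approximate Steiner triple system. The number two in this condition cannot be lowered.

\begin{proposition}
For every $n$ divisible by $4$, there is a $3$-graph $H$ on $n$ vertices in which every four vertices span an allowed triple, but $3\nu^*(H)\le\binom n2-\frac{n^2}{8}$.
\end{proposition}

\begin{proof}
Take disjoint sets $A$ and $B$ of sizes $n/4$ and $3n/4$. Forbid exactly the triples with one vertex in $A$ and two in $B$. Every $4$-set has two vertices in $A$ or three in $B$, so it spans an allowed triple. An allowed triple that meets both sets contains one pair inside $A$ and two pairs between $A$ and $B$. So the $3n^2/16$ pairs between $A$ and $B$ have total load at most $2\binom{|A|}{2}\le n^2/16$.
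\end{proof}

\part{Proof of the Fractional Version}

\section{Proof Modulo the Key Lemma}

\subsection{Covered Weightings}

Throughout Parts I and II, $H$ is a half-full $3$-graph on a set $V$ of $n\ge3$ vertices. A \emph{weighting} is a real function $\phi$ on the pairs of $V$. For $S\subseteq V$ and $u\in V\setminus S$, we write
\[
\phi(S):=\sum_{xy\subseteq S}\phi(xy),\qquad \phi(S,u):=\sum_{x\in S}\phi(xu).
\]
Adapting a term from~\cite{DP}, we call $\phi$ \emph{covered} if $\phi(K)\ge0$ for every allowed triple $K$.

\begin{lem}[Peeling Lemma]\label{lem:peel}
Let $\phi$ be covered, and let $U\subseteq V$ with $|U|\ge3$. Let $xy$ be a pair of minimum weight in $U$, and choose $z\in U\setminus\{x,y\}$ to minimize $\phi(xz)+\phi(yz)$. Then
\[
\phi(\{x,y,z\},u)\ge0\qquad\text{for every }u\in U\setminus\{x,y,z\}.
\]
\end{lem}

We prove this lemma in Section~\ref{s:peel}.

\subsection{The Peeling Sequence}\label{ss:sequence}

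Let $\phi$ be covered. Put $k:=\lfloor n/3\rfloor$ and $U_0:=V$. For $i=1,\dots,k$, choose $x_i,y_i,z_i\in U_{i-1}$ as in Lemma~\ref{lem:peel}, and set
\[
K_i:=\{x_i,y_i,z_i\},\qquad U_i:=U_{i-1}\setminus K_i,\qquad a_i:=-\phi(x_iy_i),\qquad s_i:=\sum_{u\in U_i}\phi(K_i,u).
\]
Every pair in $U_{i-1}$ has weight at least $-a_i$, and $a_1\ge\dots\ge a_k$. By Lemma~\ref{lem:peel}, every term of $s_i$ is nonnegative. Sorting the pairs by the step at which they first lose a vertex gives
\begin{equation}\label{eq:identity}
\phi(V)=\sum_{i\le j}\bigl(\phi(K_i)+s_i\bigr)+\phi(U_j)\qquad\text{for }0\le j\le k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
A \emph{triple partition} of $V$ consists of $k$ disjoint triples, allowed or not, and one further class containing the remaining at most two vertices. For a triple partition $P$, let $\mathbf 1_P$ be the indicator vector of the pairs that lie inside a class. For a triple $K$, let $\mathbf 1_K$ be the indicator vector of its three pairs. Consider the polyhedron
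\[
\mathcal Q:=\operatorname{cone}\{\mathbf 1_K:K\text{ is allowed}\}+\operatorname{conv}\{\mathbf 1_P:P\text{ is a triple partition}\}.
\]

We claim that the all-ones vector lies in $\mathcal Q$. Otherwise, separation gives a weighting $\phi$ with $\phi(V)<\langle\phi,q\rangle$ for every $q\in\mathcal Q$. Since $\phi$ is bounded below on $\mathcal Q$, it is covered. Let $P$ be the triple partition $K_1,\dots,K_k,U_k$ given by its peeling sequence. Then~\eqref{eq:identity} with $j=k$ gives $\phi(V)\ge\langle\phi,\mathbf 1_P\rangle$, a contradiction.

Hence there is a fractional packing $\psi$ for which $1-\partial\psi$ is a convex combination of the vectors $\mathbf 1_P$. Each of these vectors has sum at most $2$ at every vertex. Its total sum is $n$ if $3\mid n$, and $n-1$ otherwise. In both cases the total equals $\binom n2-3t(n)$, and so $|\psi|=t(n)$.
\end{proof}

\section{Proof of the Peeling Lemma}\label{s:peel}

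\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Fix $u\in U\setminus\{x,y,z\}$. By the choice of $z$,
\begin{equation}\label{eq:z}
\phi(xu)+\phi(yu)\ge\phi(xz)+\phi(yz).
\end{equation}

\noindent\textbf{Case 1: $xyu$ or $xyz$ is allowed.}
In this case $\phi(xu)+\phi(yu)\ge-\phi(xy)$. This is immediate if $xyu$ is allowed, and it follows from~\eqref{eq:z} if $xyz$ is allowed. By the choice of $xy$, we also have $\phi(zu)\ge\phi(xy)$. Adding the two inequalities gives the result.

\medskip
\noindent\textbf{Case 2: $xyu$ and $xyz$ are both forbidden.}
By~\eqref{eq:half}, the triples $xzu$ and $yzu$ are allowed. Thus
\[
\phi(xu)+\phi(zu)\ge-\phi(xz)\qquad\text{and}\qquad \phi(yu)+\phi(zu)\ge-\phi(yz).
\]
Adding both of these to~\eqref{eq:z} gives $2\phi(\{x,y,z\},u)\ge0$.
\end{proof}

\part{Fractional Stability}

\section{The Extremal Examples}

By linear programming duality, there is a nonnegative weighting $c$ with $c(V)=\nu^*(H)$ and $c(K)\ge1$ for every allowed triple $K$. Throughout this part we let $\phi:=3c-1$. Then
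\begin{equation}\label{eq:dual}
\phi\text{ is covered},\qquad \phi\ge-1,\qquad \phi(V)=3\nu^*(H)-\binom n2 .
\end{equation}
We use the notation of Section~\ref{ss:sequence} for a peeling sequence of $\phi$. We also use repeatedly that a triple of negative weight is forbidden.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose that the stated partition exists. Then every allowed triple contains one of the $t(n)$ pairs inside the parts. So $\nu^*(H)\le t(n)$, and equality holds by Theorem~\ref{thm:frac}.

Conversely, suppose that $\nu^*(H)=t(n)$, so that $\phi(V)=-n$. By~\eqref{eq:identity}, every pair inside any $K_i$ has weight $-1$, and $\phi(K_i,u)=0$ for every $u\in U_i$. In particular, each $K_i$ is forbidden.

Fix $u\in U_i$. At least two of the three triples formed by $u$ and a pair of $K_i$ are allowed. Write $K_i=\{x,y,z\}$ in any order. If $xyu$ is allowed, then $\phi(xu)+\phi(yu)\ge1$, which forces $\phi(zu)=-1$. Hence $u$ has weight $-1$ to two vertices of $K_i$ and weight $2$ to the third. Call the third vertex the \emph{mate} of $u$ in $K_i$.

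Suppose that $u,u'\in U_i$ have the same mate $x$ in $K_i$. Then $yzu$ and $yzu'$ are forbidden. By~\eqref{eq:half}, $yuu'$ is allowed, and so $\phi(uu')\ge2$. It follows that, for $j>i$, the three vertices of $K_j$ have distinct mates in $K_i$.

Now form three parts, each consisting of one vertex of $K_1$ and all vertices whose mate it is. Every $K_j$ is transversal, so the parts have equal size. Every pair inside a part has weight at least $2$. So if $i<j$ and $u\in K_j$, then the mate of $u$ in $K_i$ is the vertex of $K_i$ in the part of $u$. Therefore all pairs between different parts have weight $-1$, and all transversal triples are forbidden.
\end{proof}

\section{Proof of the Stability Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Choose $\gamma>0$ small in terms of $\sigma$, then $\theta>0$ small in terms of $\gamma$, and then let $n$ be large. By~\eqref{eq:dual}, we have $\phi(V)\le-\sigma n$. Put $\ell:=\lceil\gamma n\rceil$ and $C:=4/(\theta\gamma)$.

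\begin{claim}\label{cl:basic}
We have $\sum_i s_i\le n$, and $\phi(U_j)\le n$ for every $j$. Moreover, $a_\ell\ge\sigma/2$.
\end{claim}

\begin{proofclaim}
The first two statements follow from~\eqref{eq:identity}, since $\phi\ge-1$ and $\phi(V)\le0$. Suppose that $a_\ell<\sigma/2$. Then $\phi(K_i)\ge-3a_i>-3\sigma/2$ for all $i\ge\ell$. So~\eqref{eq:identity} gives $\phi(V)\ge-3\ell-\sigma n/2-1>-\sigma n$, a contradiction.
\end{proofclaim}

Call a vertex $u\in U_i$ \emph{$i$-exceptional} if $\phi(K_i,u)>\theta$. By Lemma~\ref{lem:peel}, there are at most $s_i/\theta$ such vertices.

\begin{claim}\label{cl:six}
There is a set $J\subseteq\{1,\dots,\ell\}$ of six indices such that
\begin{itemize}
\item[(i)] $s_i\le C$ for all $i\in J$,
\item[(ii)] $|a_i-a_j|\le\theta$ for all $i,j\in J$, and
\item[(iii)] $K_j$ contains no $i$-exceptional vertex whenever $i,j\in J$ and $i<j$.
\end{itemize}
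\end{claim}

\begin{proofclaim}
The numbers $a_1,\dots,a_\ell$ lie in $[0,1]$. So some interval of length $\theta$ contains $a_i$ for at least $\theta\gamma n/2$ indices $i\le \ell$. By Claim~\ref{cl:basic}, at most $n/C=\theta\gamma n/4$ indices have $s_i>C$, and we discard these.

Now repeatedly select the smallest remaining index $i$, and discard the at most $C/\theta$ indices $j$ for which $K_j$ contains an $i$-exceptional vertex. As $n$ is large, we can do this six times.
\end{proofclaim}

\begin{claim}\label{cl:triple}
For some $i\in J$, all three pairs in $K_i$ have weight at most $-a_i+5\theta$.
\end{claim}

\begin{proofclaim}
Let $j:=\max J$. We first show that for each of the five other indices $i\in J$, some $w\in\{x_j,y_j\}$ satisfies
\begin{equation}\label{eq:w}
\phi(x_iw)+\phi(y_iw)\ge a_j .
\end{equation}
If $x_iy_iw$ is allowed for some $w\in\{x_j,y_j\}$, then this holds because $a_i\ge a_j$. Otherwise,~\eqref{eq:half} shows that $x_ix_jy_j$ and $y_ix_jy_j$ are allowed. The four pairs between $\{x_i,y_i\}$ and $\{x_j,y_j\}$ then have total weight at least $2a_j$, and again~\eqref{eq:w} holds for some $w$.

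By Claim~\ref{cl:six}(iii), inequality~\eqref{eq:w} implies that $\phi(z_iw)\le\theta-a_j$. Three of the five indices use the same vertex $w$. Their three vertices $z_i$, together with $w$, span at most two forbidden triples. So $z_iz_{i'}w$ is allowed for two of these indices $i<i'$. Hence
\[
\phi(z_iz_{i'})\ge2a_j-2\theta .
\]
The vertex $z_{i'}$ is not $i$-exceptional. Using the choice of $z_i$ and Claim~\ref{cl:six}(ii), we obtain
\[
\phi(x_iz_i)+\phi(y_iz_i)\le\phi(x_iz_{i'})+\phi(y_iz_{i'})\le3\theta-2a_j\le5\theta-2a_i .
\]
Both terms on the left are at least $-a_i$, so both are at most $-a_i+5\theta$. Finally, $\phi(x_iy_i)=-a_i$.
\end{proofclaim}

Fix $i$ as in Claim~\ref{cl:triple}, and put $a:=a_i$. Then $a\ge\sigma/2>6\theta$, so $K_i$ is forbidden. Let $W$ be the set of vertices of $U_i$ that are not $i$-exceptional, and let $N:=|W|$. At most $C/\theta$ vertices of $U_i$ are $i$-exceptional. By Claim~\ref{cl:basic} and since $\phi\ge-1$, we have
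\begin{equation}\label{eq:W}
N\ge(1-4\gamma)n\qquad\text{and}\qquad\phi(W)\le(1+C/\theta)n .
\end{equation}

Let $u\in W$, and write $K_i=\{x,y,z\}$ in any order. If $xyu$ is allowed, then $\phi(xu)+\phi(yu)\ge a-5\theta$, and hence $\phi(zu)\le-a+6\theta$. At least two of the triples $xyu$, $xzu$, $yzu$ are allowed. So $u$ has weight at most $-a+6\theta$ to two vertices of $K_i$, and we assign $u$ to the third. This partitions $W$ into three parts, of sizes $n_1,n_2,n_3$ say.

Suppose that $u$ and $u'$ are both assigned to $x$. Then $yzu$ and $yzu'$ have negative weight, so they are forbidden. By~\eqref{eq:half}, $yuu'$ is allowed, and therefore $\phi(uu')\ge2a-12\theta$.

At least $N^2/6-N/2$ pairs lie inside the parts. Let $Y$ be the number of pairs of negative weight between different parts. All pairs in $W$ have weight at least $-a$, so
\[
\phi(W)\ge(2a-12\theta)\left(\frac{N^2}{6}-\frac N2\right)-aY .
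\]
Put $\varepsilon:=5\theta/\sigma$. Since $a\ge\sigma/2$ and $n$ is large, comparing this with~\eqref{eq:W} gives
\[
Y\ge\frac{N^2}{3}-\varepsilon n^2 .
\]
On the other hand, the total number of pairs between different parts is
\[
\frac{N^2}{3}-\frac12\sum_{r=1}^3\left(n_r-\frac N3\right)^2 .
\]
It follows that each $n_r$ is at least $N/3-\sqrt{2\varepsilon}\,n$. It also follows that at most $\varepsilon n^2$ pairs between different parts have nonnegative weight. Every transversal triple of $W$ that avoids these pairs is forbidden. So the number of forbidden transversal triples is at least
\[
\left(\frac N3-\sqrt{2\varepsilon}\,n\right)^3-\varepsilon n^3\ge\left(\frac1{27}-\sigma\right)n^3 .
\]
Adding the vertices of $V\setminus W$ to the parts arbitrarily completes the proof.
\end{proof}

\part{Proof of the Asymptotic Version}

\section{From Fractional to Integral Packings}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. We need the following special case of a theorem of Molloy and Reed.

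\begin{thm}[Molloy and Reed~\cite{MR}]\label{thm:MR}
There is a constant $c_0$ such that the following holds for all sufficiently large $\Delta$. The edges of any linear $3$-uniform hypergraph of maximum degree at most $\Delta$ can be partitioned into at most $\Delta+c_0\Delta^{2/3}\log^4\Delta$ matchings.
\end{thm}

We first make the weights of the fractional packing small.

\begin{lem}\label{lem:small}
Let $H$ be a half-full $3$-graph on $n$ vertices, and let $3\le m\le n$. Then $H$ has a fractional packing $\psi$ in which every triple has weight at most $\frac{m-2}{n-2}$, and
\[
|\psi|\ge\frac{n(n-1)}{6}\left(1-\frac{2}{m-1}\right).
\]
\end{lem}

\begin{proof}
For every $m$-set $S\subseteq V(H)$, the induced $3$-graph $H[S]$ is half-full. By Theorem~\ref{thm:frac}, it has a fractional packing $\psi_S$ of value at least $m(m-3)/6$. Define
\[
\psi:=\binom{n-2}{m-2}^{-1}\sum_S\psi_S .
\]
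Each pair lies in $\binom{n-2}{m-2}$ of the sets $S$, so $\psi$ is a fractional packing. Each triple lies in $\binom{n-3}{m-3}$ of the sets, and it has weight at most $1$ in each $\psi_S$. This gives the bound on the weights. Finally,
\[
|\psi|\ge\frac{n(n-1)}{m(m-1)}\cdot\frac{m(m-3)}{6}=\frac{n(n-1)}{6}\left(1-\frac{2}{m-1}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Put $m:=\lfloor n^{1/4}\rfloor$ and $D:=\frac{n-2}{m-2}$, so that $D=\Theta(n^{3/4})$. Let $\psi$ be given by Lemma~\ref{lem:small}. Then $|\psi|\ge n^2/6-O(n^{7/4})$.

Select each allowed triple $K$ independently with probability $D\psi(K)\le1$. The expected number of selected triples containing a given pair is at most $D$. By Chernoff's bound, this number exceeds $\Delta:=\lceil D+D^{2/3}\rceil$ with probability at most $\exp(-D^{1/3}/3)$. The expected total number of selected triples is $D|\psi|\le Dn^2$. By Chernoff's bound again, the total is at least $D(|\psi|-n^{3/2})$ with probability $1-o(1)$. A union bound now gives a selection of at least $D(|\psi|-n^{3/2})$ triples in which every pair appears at most $\Delta$ times.

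Form an auxiliary hypergraph whose vertices are the pairs of $V(H)$. It has one edge for each selected triple, consisting of the three pairs of that triple. This hypergraph is $3$-uniform and linear, it has maximum degree at most $\Delta$, and its matchings are packings of $H$. Taking the largest matching in the partition given by Theorem~\ref{thm:MR}, we conclude that
\[
\nu(H)\ge\frac{D\,(|\psi|-n^{3/2})}{\Delta+c_0\Delta^{2/3}\log^4\Delta}
\ge\left(1-O(D^{-1/3}\log^4n)\right)\left(|\psi|-n^{3/2}\right)
\ge\frac{n^2}{6}-O(n^{7/4}\log^4n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHLP} M.~Delcourt, C.~Henderson, T.~Lesgourgues, and L.~Postle. Beyond Nash-Williams: counterexamples to clique decomposition thresholds for all cliques larger than triangles. arXiv:2508.20819, 2025.

\bibitem{DP} M.~Delcourt and L.~Postle. A proof of Nash-Williams' conjecture. arXiv:2606.11178, 2026.

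\bibitem{FF} P.~Frankl and Z.~F\"uredi. An exact result for $3$-graphs. \emph{Discrete Math.} 50 (1984), 323--328.

\bibitem{Garaschuk} K.~Garaschuk. \emph{Linear methods for rational triangle decompositions}. PhD thesis, University of Victoria, 2014.

\bibitem{GL} V.~Gruslys and S.~Letzter. Monochromatic triangle packings in red-blue graphs. arXiv preprint, 2020.

\bibitem{HR} P.~Haxell and V.~R\"odl. Integer and fractional packings in dense graphs. \emph{Combinatorica} 21 (2001), 13--38.

\bibitem{HC} H.~He and G.~Cheng. Fractional triangle decompositions at partite minimum degree $4n/5$. arXiv:2609.31758, 2026.

\bibitem{KY} M.~Kabiya and R.~Yuster. Packing transitive triples in a tournament. \emph{Ann. Comb.} 12 (2008), 291--306.

\bibitem{KS} P.~Keevash and B.~Sudakov. Packing triangles in a graph and its complement. \emph{J. Graph Theory} 47 (2004), 203--216.

\bibitem{Kirkman} T.~P.~Kirkman. On a problem in combinations. \emph{Cambridge and Dublin Math. J.} 2 (1847), 191--204.

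\bibitem{MR} M.~Molloy and B.~Reed. Near-optimal list colorings. \emph{Random Structures Algorithms} 17 (2000), 376--402.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams. An unsolved problem concerning decomposition of graphs into triangles. In \emph{Combinatorial Theory and its Applications III}, 1970, 1179--1183.

\bibitem{NY} Z.~Nutov and R.~Yuster. Packing directed cycles efficiently. \emph{Discrete Appl. Math.} 155 (2007), 82--91.

\bibitem{Yuster} R.~Yuster. The number of edge-disjoint transitive triples in a tournament. \emph{Discrete Math.} 287 (2004), 187--191.

\end{thebibliography}

\end{document}
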